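\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=20pt,small,bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A simple construction of degree 3-critical graphs without 23-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n$-vertex graph is degree $3$-critical if it has $2n-2$ edges and none of its proper induced subgraphs has minimum degree at least $3$. Narins, Pokrovskiy, and Szab\'o disproved a conjecture of Erd\H{o}s, Faudree, Gy\'arf\'as, and Schelp by finding arbitrarily large graphs of this kind with no cycle of length $23$. We give a short proof of their theorem, in which the only numerical input is a list of six additions. We also show that the length $23$ can be lowered to $21$.
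\end{abstract}

\section{Introduction}

If a graph on $n\geq 2$ vertices can be dismantled by repeatedly deleting a vertex of degree at most $2$, then it has at most $2n-3$ edges. So $2n-2$ edges force an induced subgraph of minimum degree at least $3$. A graph with $n$ vertices and $2n-2$ edges is called \emph{degree $3$-critical} if the only such subgraph is the graph itself.

Cycles in these graphs were first considered by Erd\H{o}s, Faudree, Gy\'arf\'as, and Schelp~\cite{EFGS}. For $n\geq 5$ they found cycles of lengths $3$, $4$, and $5$, and one of length at least $\lfloor\log_2 n\rfloor$. Bollob\'as and Brightwell~\cite{BB} raised the last bound to $(4-o(1))\log_2 n$ and showed that the constant $4$ is optimal. For short cycles the following was expected.

\begin{conjecture}[Erd\H{o}s, Faudree, Gy\'arf\'as, and Schelp, \cite{EFGS}]\label{Conj}
For each $k\geq 3$, all sufficiently large degree $3$-critical graphs contain a cycle of length $k$.
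\end{conjecture}

Narins, Pokrovskiy, and Szab\'o~\cite{NPS}, whose reading of the conjecture we follow, confirmed it for $k=6$ and refuted it for $k=23$. The purpose of this paper is to give a simpler proof of their main result.

\begin{theorem}[Narins, Pokrovskiy, and Szab\'o, \cite{NPS}]\label{Main}
There are arbitrarily large degree $3$-critical graphs with no cycle of length $23$.
\end{theorem}

The proof in~\cite{NPS} is the only earlier one we know of. It hangs binary trees of heights $a_1,a_2,\dots$ from a path, so that all degrees are $1$ or $3$, and joins two adjacent new vertices to all the leaves. A parity argument reduces the theorem to finding heights between $1$ and $9$, of alternating parity, with $a_i+a_j+|i-j|\neq 20$ whenever $i\neq j$. A sequence of period $24$ is then exhibited, and is checked by plotting its terms against a family of ``fault lines''.

We keep the path, the binary trees, the two new vertices, and the parity argument from~\cite{NPS}, and make two changes. First, there is no sequence to be checked. We colour the integers red and blue, and read off $a_i$ from a representation of $i$ as a red number plus a blue number. All the conditions on pairs $i,j$ then hold for one reason: no number has both colours. Second, our trees may have vertices of degree $2$, which makes the height $0$ available. This is exactly the room needed to use a colouring of period $6$.

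The first change is close in spirit to the work of Di Braccio, Katsamaktsis, Ma, Malekshahian, and Zhao~\cite{DKMMZ}. They built trees with few short leaf-to-leaf distances from sets $U,V$ for which $U-V$ is an interval and $U+V$ is small. The second change also gives a small improvement on~\cite{NPS}, where the odd lengths from $23$ onwards were avoided.

\begin{theorem}\label{Odd}
For every odd $k\geq 21$, there are arbitrarily large degree $3$-critical graphs with no cycle of length $k$.
\end{theorem}

Section~\ref{CounterexampleSection} contains the whole proof of Theorem~\ref{Main} and uses no outside results. In Section~\ref{21Section} we obtain Theorem~\ref{Odd} by changing the colouring. Section~\ref{RemarksSection} discusses the limits of the method and two open problems.

\section{Counterexamples to Conjecture~\ref{Conj}}\label{CounterexampleSection}

We start by passing from graphs to trees. Let $T$ be a tree with at least two vertices and maximum degree at most $3$, and call its vertices of degree $1$ or $2$ \emph{terminals}. To obtain the graph $G(T)$, take two adjacent new vertices $x$ and $y$, join $x$ to every terminal, and join $y$ to every leaf (see Figure~\ref{Fig}). Thus each vertex of $T$ has degree exactly $3$ in $G(T)$. For trees without vertices of degree $2$, this construction and the next lemma are from~\cite{NPS}.

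\begin{lemma}\label{Graph}
For every such tree $T$ the following hold.
\begin{enumerate}[(i)]
\item The graph $G(T)$ is degree $3$-critical.
\item If all terminals lie in the same class of the bipartition of $T$, and no two are at distance $2m$ in $T$, where $m\geq1$, then $G(T)$ has no cycle of length $2m+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $t=|V(T)|$. Adding up the degrees in $G(T)$ of the vertices of $T$ counts the $t-1$ edges of $T$ twice, misses $xy$, and counts every other edge once. So $G(T)$ has $3t-(t-1)+1=2(t+2)-2$ edges. A subgraph of minimum degree at least $3$ must contain a vertex of $T$, and with each such vertex it contains all three of its neighbours. As $T$ is connected and has a leaf, the subgraph contains all of $V(T)$, as well as $x$ and $y$.

For (ii), put $x$ and $y$ into the class with no terminals. Then $xy$ is the only edge inside a class, so every odd cycle uses it. Deleting $x$ and $y$ from a cycle of length $2m+3$ would therefore leave a path of length $2m$ in $T$ between two terminals.
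\end{proof}

Given non-negative integers $a_1,\dots,a_n$ with $n\geq 2$, we grow a tree $T(a_1,\dots,a_n)$ from a path $v_1\dots v_n$. Give $v_i$ the label $a_i$. As long as some vertex with a label $h>0$ has degree less than $3$, attach to it a new vertex with label $h-1$. Since labels decrease, the process stops. The result is a tree of maximum degree at most $3$ whose terminals are the vertices labelled $0$. Let $T_i$ be the subtree grown from $v_i$, including $v_i$ itself. Each terminal that lies in $T_i$ is at distance exactly $a_i$ from $v_i$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9, vertex/.style={circle, fill, inner sep=0, minimum size=2.2mm}]
\foreach \p in {0,1,2.5,3.5,5,7,8}
  \draw[gray] (2.5,-2) -- (\p,0) -- (5.5,-2);
\draw[gray] (6,0) -- (5.5,-2) -- (2.5,-2);
\draw[very thick] (0,0) -- (1,1) -- (3,2) -- (5,1) -- (6,0) -- (7,1);
\draw[very thick] (1,1) -- (1,0) (3,2) -- (3,1) (2.5,0) -- (3,1) -- (3.5,0)
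  (5,1) -- (5,0) (7,0) -- (7,1) -- (8,0);
\foreach \p in {1,2.5,3.5,5,7,8}
  \node[vertex] at (\p,0) {};
\node[vertex] at (3,1) {};
\node[vertex, label={left:$v_1$}] at (0,0) {};
\node[vertex, label={above:$v_2$}] at (1,1) {};
\node[vertex, label={above:$v_3$}] at (3,2) {};
\node[vertex, label={above:$v_4$}] at (5,1) {};
\node[vertex, label={above:$v_5$}] at (6,0) {};
\node[vertex, label={above:$v_6$}] at (7,1) {};
\node[vertex, label={below:$y$}] at (2.5,-2) {};
\node[vertex, label={below:$x$}] at (5.5,-2) {};
\end{tikzpicture}
\caption{The tree $T=T(0,1,2,1,0,1)$, in bold, inside $G(T)$. Each vertex of $T$ is drawn at the height of its label. The terminal $v_5$ is joined to $x$ but not to $y$.}\label{Fig}
\end{figure}

\subsection{$m$-good colourings}

The labels $a_i$ will be supplied by a colouring of the following kind.

\begin{definition}
Let $m$ be a positive integer. A partition of $\Z$ into red and blue numbers is an \emph{$m$-good colouring} if every integer can be written as $r+b$, with $r$ red, $b$ blue, and $1\leq b-r\leq m$.
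\end{definition}

\begin{lemma}\label{Ten}
There is a $10$-good colouring.
\end{lemma}

\begin{proof}
Colour an integer red if it is congruent to $0$, $1$, or $3$ modulo $6$, and blue otherwise. Each of the sums
\[
2=0+2,\quad 3=1+2,\quad 4=0+4,\quad 5=1+4,\quad 6=1+5,\quad 7=3+4
\]
has the form $r+b$ with $r$ red, $b$ blue, and $1\leq b-r\leq 4$. Adding $6$ to $b$ represents $8,\dots,13$ with $7\leq b-r\leq 10$. We now have twelve consecutive integers. Adding $6q$ to both $r$ and $b$, for $q\in\Z$, represents all the others.
\end{proof}

\begin{proposition}\label{Construction}
If there is an $m$-good colouring, then there are arbitrarily large degree $3$-critical graphs with no cycle of length $2m+3$.
\end{proposition}

\begin{proof}
Let $n\geq 2$. For $i=1,\dots,n$ write $i=r_i+b_i$ with $r_i$ red, $b_i$ blue, and $1\leq b_i-r_i\leq m$, and set $a_i=m-(b_i-r_i)$. Then
\[
0\leq a_i<m,\qquad a_i+i=m+2r_i,\qquad a_i-i=m-2b_i.
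\]
Let $T=T(a_1,\dots,a_n)$. A terminal in $T_i$ is at distance $a_i+i-1=m+2r_i-1$ from $v_1$. The parity of this number does not depend on $i$, so all terminals lie in the same class of the bipartition of $T$.

Two terminals in the same $T_i$ are at distance at most $2a_i<2m$. For $i<j$, a terminal in $T_i$ and a terminal in $T_j$ are at distance
\[
a_i+(j-i)+a_j=2m+2(r_j-b_i),
\]
and this is not $2m$, because $r_j$ is red and $b_i$ is blue. By Lemma~\ref{Graph}, the graph $G(T)$, which has more than $n$ vertices, is degree $3$-critical and has no cycle of length $2m+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Lemma~\ref{Ten}, Proposition~\ref{Construction} applies with $m=10$.
\end{proof}

\section{Avoiding a $21$-cycle}\label{21Section}

An $m$-good colouring is also $(m+1)$-good, so the previous section already covers every odd length $k\geq 23$. For $k=21$ we need one more colouring. It is a translation into our language of the sequence of period $24$ in~\cite[Theorem~2.5]{NPS}, and the gain over~\cite{NPS} comes entirely from allowing vertices of degree $2$.

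\begin{lemma}\label{Nine}
There is a $9$-good colouring.
\end{lemma}

\begin{proof}
Colour an integer red if it is congruent to $0$, $1$, $3$, $6$, $7$, or $8$ modulo $12$, and blue otherwise. The last column of the following table contains all of $2,3,\dots,25$.
\[
\begin{array}{c|l|l}
r & \text{blue $b$ with $1\leq b-r\leq 9$} & r+b\\ \hline
0 & 2,4,5,9 & 2,4,5,9\\
1 & 2,4,5,9,10 & 3,5,6,10,11\\
3 & 4,5,9,10,11 & 7,8,12,13,14\\
6 & 9,10,11,14 & 15,16,17,20\\
7 & 9,10,11,14,16 & 16,17,18,21,23\\
8 & 9,10,11,14,16,17 & 17,18,19,22,24,25
\end{array}
\]
Adding $12q$ to both $r$ and $b$, for $q\in\Z$, represents the remaining integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Odd}]
Write $k=2m+3$ with $m\geq 9$. The colouring of Lemma~\ref{Nine} is $m$-good, so Proposition~\ref{Construction} gives the required graphs.
\end{proof}

\section{Concluding remarks}\label{RemarksSection}

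The colouring in Lemma~\ref{Ten} is the natural first one to try. An integer $i$ is the sum of a red and a blue number exactly when the reflection $z\mapsto i-z$ does not preserve the colouring. So a good colouring can have no mirror symmetry, and the set $\{0,1,3\}$ modulo $6$ is the familiar shortest two-coloured necklace that differs from its mirror image. In this colouring the number $10$ has no representation with $1\leq b-r\leq 9$, which is why the label $0$ was needed on the path.

Proposition~\ref{Construction} cannot reach a length below $21$. It is shown in~\cite[Theorem~3.3]{NPS} that no integer sequence $(c_i)_{i\in\Z}$ with $1\leq c_i\leq 9$ and $c_i\equiv i\pmod 2$ satisfies $c_i+c_j+|i-j|\neq 18$ for all $i\neq j$. An $8$-good colouring would produce such a sequence, namely $c_i=9-(b_{i+1}-r_{i+1})$. By~\cite{EFGS,NPS} and Theorem~\ref{Odd}, the smallest $k$ for which Conjecture~\ref{Conj} fails satisfies $7\leq k\leq 21$.

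\begin{problem}
Are there arbitrarily large degree $3$-critical graphs with no cycle of length $19$?
\end{problem}

Finally, the parity argument in Lemma~\ref{Graph} controls only odd cycles, so our construction leaves the following question untouched.

\begin{problem}[Narins, Pokrovskiy, and Szab\'o, \cite{NPS}]
Does Conjecture~\ref{Conj} hold for every even $k$?
\end{problem}

\end{document}
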